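# Self-interfering matter waves from a laser obstacle in a two-dimensional Bose-Einstein condensate: asymptotic solution and sharp threshold for power traps with hard walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, in the limit of a large box, the two-dimensional Gross-Pitaevskii equation for a condensate excited by a moving Gaussian obstacle in a power trap cut off by hard walls. Cross-shaped self-interference stripes were previously seen in simulations, and only for trap exponents $p\lesssim2.2$. We prove that they can be produced for every $p\ge2$. After an abrupt switch-on, the interacting wave function converges in norm to an explicit sum over classical rays. A nonzero fraction of the atoms is reflected precisely when the obstacle height exceeds the trap potential at the nearest wall point. We derive the width of the cross, its fringe spacing and its population, which can be made arbitrarily close to one. An obstacle that is already present in the initial ground state produces no such pattern.

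## I. Introduction

A Bose-Einstein condensate (BEC) that bounces off a hard wall interferes with itself. Bongs *et al.* [1] observed this with a light-sheet mirror, and Ruostekoski *et al.* [2] simulated it for a BEC released inside a box. A repulsive laser can also launch waves from within the cloud, whether it moves [3] or is pulsed [4].

Sakhel, Sakhel and Ghassib [5] combined these ingredients. They simulated a moving Gaussian obstacle in a power-law (PL) trap bounded by a square box, and found self-interfering matter-wave (SIMW) stripes in the form of a cross. The stripes appeared for exponents $p=2$ and $2.2$, but not for $p=3$ or $4$. They also required the obstacle to be switched on abruptly. Later simulations found a similar cross for an attractive laser [6] and examined chaos in the same setting [7]. To our knowledge, no formula for the pattern and no criterion for its existence has been derived.

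Our approach is semiclassical. Ray descriptions of expanding condensates are familiar; see, e.g., Chalker and Shapiro [8]. Carles and co-workers [9,10] proved when a weak nonlinearity survives focusing, for free or harmonically trapped waves in the whole space. Here there are also walls, an anharmonic trap and an obstacle of diverging height. To handle them we adapt the bilinear virial estimate of Planchon and Vega [11] and of Colliander, Grillakis and Tzirakis [12].

Three questions guide the work. When do atoms reach the walls? Why do they form a cross? Why does the preparation matter?

Let $A$ be the obstacle height, $L$ the half-side of the box, and $U$ the lowest trap potential on the walls. Our results, for $L\to\infty$ at fixed $A/U$, are as follows.

i) The nonlinear wave function, including its phase, is given by an explicit ray sum. This holds through any fixed number of reflections for $p>2$, and up to the first refocusing for $p=2$.

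ii) For every $p\ge2$, the threshold for a reflected wave is $A=U$.

iii) In an isotropic trap with $U<A<2U$, the reflected wave lies in a cross whose arms have half-width $L(A/U-1)^{1/p}$. It can contain any fraction of the atoms short of one.

iv) Starting from the ground state with the obstacle present gives no pattern, for any $A/U$.

Section II sets up the model and the tools. Section III derives the results, Sec. IV discusses them and their limits, and Sec. V concludes.

## II. Method

### A. Time-dependent Gross-Pitaevskii equation

In trap units,

$$
i\partial_t\varphi=H\varphi+\mathcal N|\varphi|^2\varphi,\qquad H=-\tfrac12\Delta+V+B,\qquad \|\varphi\|_2=1, \tag{1}
$$

on $\Omega=(-L,L)^2$, with $\varphi=0$ on the walls and $\mathcal N\ge0$. We use the global solutions in $H^2\cap H^1_0$ given by the standard theory [13].

### B. Trapping potential and moving obstacle

The trap and the obstacle are

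$$
V=\sigma(|x|^p+\kappa|y|^p),\qquad B=A\,W(\mathbf r-\mathbf R(t)),\qquad W=e^{-\beta r^2},
$$

with $p\ge2$ and $\kappa\ge1$. The path $\mathbf R$ is smooth, with $\mathbf R(0)=0$ and $\dot{\mathbf R}(0)=\mathbf v$. This includes the uniform and accelerated obstacles of Ref. [5]. Put

$$
U=\sigma L^p,\qquad A=\alpha U,\qquad k=\sqrt U,\qquad h=\frac1{kL},\qquad \varepsilon=\frac1L .
$$

We let $L\to\infty$ with $\alpha,\beta,\sigma,\kappa,p,\mathcal N$ and $\mathbf R$ fixed. Constants $C,c$ are independent of $L$.

Near the obstacle we use $\mathbf r$ and $s=kt$, and the effective Planck constant is $1/k$. On the scale of the box we use

$$
\mathbf X=(X,Y)=\mathbf r/L,\qquad \tau=kt/L,\qquad \psi=L\varphi .
$$

There the effective Planck constant is $h$ and the trap is $Q=|X|^p+\kappa|Y|^p$.

Fix an observation time $\tau=T>0$. It is arbitrary if $p>2$, while $T<\pi/\sqrt{2\kappa}$ if $p=2$. The physical time $t_*=TL/k$ is bounded as $L\to\infty$.

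### C. Initial conditions

The two protocols of Ref. [5] are modelled as follows.

(i) *Abrupt start.* The initial state has bounded energy in the absence of the obstacle, and converges in $L^2(\mathbb R^2)$ to a function $f$. The ground state of the trap is an example, with $f>0$.

(ii) *Gradual start.* The initial state is the ground state in the presence of the obstacle. This is the ideal outcome of a slow ramp.

### D. Energy functional and control of the interaction

Write $\rho=|\varphi|^2$ and $\mathbf j=\mathrm{Im}(\bar\varphi\nabla\varphi)$. The energy obeys

$$
E=\int\Big[\tfrac12|\nabla\varphi|^2+(V+B)\rho+\tfrac{\mathcal N}2\rho^2\Big],\qquad
\dot E=-\dot{\mathbf R}\cdot\int\rho\,\nabla B. \tag{2}
$$

For protocol (i) this gives $E\le Ck^2$ and $\|\mathbf j\|_1\le Ck$ up to time $t_*$.

**Lemma 1.** For protocol (i) and $t\le t_*$,

$$
\int_0^t\|\varphi\|_8^4\,dt'\le C\,(k+k^{3/2}t^{1/2}). \tag{3}
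$$

*Proof.* Extend $\varphi$ by zero outside the box. Then $\partial_t\rho+\nabla\cdot\mathbf j=0$ and

$$
\partial_tj_a=-\partial_b\Pi_{ab}+F_a, \tag{4}
$$

where

$$
\Pi_{ab}=\mathrm{Re}(\partial_a\bar\varphi\,\partial_b\varphi)-\tfrac14\partial_a\partial_b\rho+\tfrac{\mathcal N}2\rho^2\delta_{ab},\qquad
\mathbf F=-\rho\nabla(V+B)-\tfrac12|\partial_n\varphi|^2\,\mathbf n\,\delta_{\partial\Omega},
$$

and $\mathbf n$ is the outward normal. We first bound the three contributions to the total impulse $I=\int_0^t\!\int|\mathbf F|$.

*Trap.* Since $|\nabla V|\le Ck^2/L$ and $t\le TL/k$, its contribution is $O(k)$.

*Walls.* Test Eq. (4) with $\mathbf Z=\mathbf r/L$, for which $\mathbf Z\cdot\mathbf n=1$. The stress term is $L^{-1}\int(|\nabla\varphi|^2+\mathcal N\rho^2)=O(k^2/L)$. Also $|\mathbf Z\cdot\nabla(V+B)|\le Ck^2/L$. Integrating in time gives $\int_0^t\oint|\partial_n\varphi|^2\le Ck$.

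*Obstacle.* Let $d=|\mathbf r-\mathbf R|$, and test with $\mathbf Z=\nabla\sqrt{1+d^2}$. The function $\sqrt{1+d^2}$ is convex with bounded derivatives, so the stress term is at least $-C$. The trap, wall and $\dot{\mathbf R}$ terms integrate to $O(k)$. Since $-\mathbf Z\cdot\nabla B=2\beta Bd^2/\sqrt{1+d^2}$, we obtain

$$
\int_0^t\!\!\int\frac{\rho Bd^2}{\sqrt{1+d^2}}\le Ck .
$$

Now $|\nabla B|=2\beta Bd$ and $B\sqrt{1+d^2}\le Ck^2$. The Cauchy-Schwarz inequality therefore gives $\int_0^t\!\int\rho|\nabla B|\le Ck^{1/2}(k^2t)^{1/2}$.

Thus $I\le C(k+k^{3/2}t^{1/2})$.

Next we follow Ref. [11]. For a unit vector $\boldsymbol\nu$, integrate $\rho$, $\boldsymbol\nu\cdot\mathbf j$ and $|\boldsymbol\nu\cdot\nabla\varphi|^2$ over the line $\boldsymbol\nu\cdot\mathbf r=z$. Call the results $\rho_\nu(z)$, $j_\nu(z)$ and $K_\nu(z)$, and set

$$
\mathcal M=\iint\mathrm{sgn}(z-z')\,j_\nu(z)\rho_\nu(z')\,dz\,dz'=O(k).
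$$

Differentiate using the conservation laws, mollifying the sign function if necessary, and drop the nonnegative interaction term. This gives

$$
\dot{\mathcal M}\ge2\int(\rho_\nu K_\nu-j_\nu^2)\,dz+\tfrac12\int(\partial_z\rho_\nu)^2dz-\int|\mathbf F| .
$$

The first integrand is nonnegative by Cauchy-Schwarz. Hence $\int_0^t\!\int(\partial_z\rho_\nu)^2\le C(k+I)$.

By the Fourier slice theorem, the average of $\int(\partial_z\rho_\nu)^2dz$ over $\boldsymbol\nu$ is a constant times $\|\rho\|_{\dot H^{1/2}}^2$. The Sobolev inequality $\|\rho\|_4\le C\|\rho\|_{\dot H^{1/2}}$ gives Eq. (3). ∎

**Lemma 2.** Let $\chi(t)\in H^2\cap H_0^1$ be bounded in $L^2$ and piecewise differentiable in time. Let $\mathcal D$ be $\int_0^{t_*}\|(i\partial_t-H)\chi\|_2\,dt$ plus the $L^2$ norms of its jumps. Then $\|\varphi-\chi\|_2^2$ changes over $[0,t_*]$ by at most $C\mathcal D+2\mathcal N\mathcal J$, where $\mathcal J=\int\|\chi\|_\infty\|\varphi\|_3^3\,dt$. On any time interval,

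$$
\int\|\chi\|_\infty\|\varphi\|_3^3\,dt\le\Big(\int\|\chi\|_\infty^{3/2}dt\Big)^{2/3}\Big(\int\|\varphi\|_8^4\,dt\Big)^{1/3}. \tag{5}
$$

*Proof.* The norm of $\varphi$ is constant, and that of $\chi$ changes by at most $\mathcal D$. Between jumps,

$$
\frac d{dt}\langle\chi,\varphi\rangle=i\langle(i\partial_t-H)\chi,\varphi\rangle-i\mathcal N\langle\chi,|\varphi|^2\varphi\rangle .
$$

This proves the first claim. Equation (5) follows from $\|\varphi\|_3^3\le\|\varphi\|_2^{5/3}\|\varphi\|_8^{4/3}$ and Hölder's inequality. ∎

### E. Classical rays

**Near the obstacle.** A particle released from rest at $\mathbf r_0\ne0$ obeys $d^2\mathbf r/ds^2=-\alpha\nabla W$. It moves radially, with energy $e=\alpha e^{-\beta r_0^2}$ and final velocity $\mathbf q=\sqrt{2e}\,\mathbf r_0/r_0$. The map $\mathbf r_0\mapsto\mathbf q$ is a diffeomorphism onto $0<q^2<2\alpha$, and $d^2r_0=d^2q/(\beta q^2)$. Define

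$$
\Theta(e)=\lim_{r\to\infty}\Big[\int_{r_0}^r\sqrt{2(e-\alpha W)}\,dr'-qr\Big],\qquad s_d=\Theta'(e).
$$

For large $s$ the position and the action are

$$
\mathbf r=\mathbf q\,(s-s_d),\qquad S=e(s-s_d)+\Theta-es_d . \tag{6}
$$

The errors, together with their $\mathbf q$-derivatives, are $O(e^{-cs^2})$ on compact sets of $\mathbf q$. The obstacle thus acts as a point source with an energy-dependent delay $s_d$.

**In the box.** Let $\boldsymbol\Xi(\tau;\mathbf q)=(\xi(\tau;q_x),\eta(\tau;q_y))$ be the orbit in $Q$ that leaves the origin with velocity $\mathbf q$ and reflects specularly at the walls. The energies $e_x=q_x^2/2$ and $e_y=q_y^2/2$ are separately conserved. For $e_x>1$, the first wall is reached at

$$
\tau_w(e_x)=\int_0^1\frac{dX}{\sqrt{2(e_x-X^p)}} .
$$

An *$x$-event* is a time $\tau>0$ at which $\xi=0$, or $|\xi|=1$, or $\partial\xi/\partial q_x=0$. The last case is a caustic. We define $y$-events likewise.

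Call $\mathbf q$ *regular* if:

- $q_xq_y\neq0$, $e_x\ne1$ and $e_y\ne\kappa$;
- its caustics, near the obstacle and in the box, are folds;
- no $x$-event coincides with a $y$-event in $(0,T]$, and no event occurs at $T$.

**Lemma 3.** Each ray near the obstacle crosses exactly one caustic. The set $\mathcal G$ of regular $\mathbf q$ is open and has full measure in the disk $q^2<2\alpha$. For regular $\mathbf q$, the orbit $\boldsymbol\Xi$ is $C^3$ in $(\tau,\mathbf q)$ between reflections, and smooth where $\xi\eta\neq0$.

*Proof.* Near the obstacle, $\zeta=\partial r/\partial r_0$ and $r'=dr/ds>0$ solve the same Jacobi equation. Their Wronskian gives $(\zeta/r')'=-r''(0)/r'^2<0$. Moreover $\zeta(0)=1$, and $\zeta\sim s\,dq/dr_0<0$ for large $s$. So $\zeta$ has exactly one zero $s_c(r_0)$, which is simple and analytic in $r_0$.

The caustic is a fold unless $s_c'(r_0)=0$. As $r_0\to\infty$ the force vanishes, so $s_c\to\infty$. Hence $s_c$ is not constant, and the exceptional radii are isolated.

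In the box it suffices to treat $\xi$ with $q_x>0$. Without walls,

$$
\xi=q_x^{2/p}\,\xi_1(u),\qquad u=q_x^{\,b}\tau,\qquad b=1-2/p, \tag{7}
$$

where $\xi_1$ is the orbit of unit initial speed. It is $C^3$, and smooth away from its zeros. A bouncing orbit consists of pieces of Eq. (7), reflected and shifted by even multiples of $\tau_w$. This proves the regularity.

Suppose $e_x>1$. After $m$ reflections,

$$
\tau=2m\tau_w+\int_0^{(-1)^mX}\frac{dX'}{\sqrt{2(e_x-|X'|^p)}} .
$$

At fixed $X$ this has a strictly negative $e_x$-derivative, so there is no caustic. The events occur at multiples of $\tau_w(e_x)$.

Suppose $e_x<1$. If $p=2$, there is no event up to time $T$. If $p>2$, caustics are the zeros of $D(u)=(2/p)\xi_1+bu\xi_1'$. At such a zero $\xi_1\ne0$, and both terms of $D'=\xi_1'+bu\xi_1''$ have the sign of $-\xi_1$. So $D'\neq0$, and the caustic is a fold. All event times are proportional to $q_x^{-b}$.

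In each case the event times are locally finite in number, continuous, and strictly decreasing in $q_x$. For fixed $q_y$, coincidences therefore exclude only countably many $q_x$. Fubini's theorem gives full measure, and continuity gives openness. ∎

### F. Passage through a caustic

We use the following standard result of linear theory [14,15].

**Fold theorem.** Let $Q_0,Q_1$ be smooth real potentials, possibly time dependent. Let $ae^{iS_0/\delta}$ be a smooth, compactly supported initial wave whose rays in $Q_0$ meet only fold caustics during a bounded time interval. Then there is a smooth $\chi$, supported near those rays, such that

$$
\|(i\delta\,\partial_t+\tfrac12\delta^2\Delta-Q_0-\delta Q_1)\chi\|_2=O(\delta^2),\qquad\|\chi\|_\infty=O(\delta^{-1/6}).
$$

Whenever no ray is on a caustic, $\chi$ equals, up to $O(\delta)$ in $L^2$, the sum over rays of

$$
a\,|J|^{-1/2}\exp\Big(iS/\delta-i\pi\mu/2-i\!\int Q_1\,dt\Big).
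$$

Here $J$ is the Jacobian of the ray map, $S$ is the action including $S_0$, and $\mu$ counts the caustics crossed. The bounds are uniform over compact smooth families of data.

## III. Results

### A. Wave function after an abrupt start

Define the emission amplitude

$$
g(\mathbf q)=\frac{-i}{\sqrt\beta\,q}\,f(\mathbf r_0)\,e^{-i\mathbf v\cdot(\mathbf r_0+s_d\mathbf q)},\qquad \|g\|_2=1 . \tag{8}
$$

The delayed rays and their actions are

$$
\mathbf X(\tau;\mathbf q)=\boldsymbol\Xi(\tau-\varepsilon s_d;\mathbf q),\qquad
S=\int_0^{\tau-\varepsilon s_d}\!\big(\tfrac12|\dot{\boldsymbol\Xi}|^2-Q\big)d\tau'+\varepsilon(\Theta-es_d). \tag{9}
$$

Since $\Theta'=s_d$, we have $dS=\dot{\mathbf X}\cdot d\mathbf X-e\,d\tau$. So each branch of $S$ solves the Hamilton-Jacobi equation. For an amplitude $\tilde g$, put

$$
\Psi[\tilde g](\mathbf X)=\sum_{\mathbf q:\ \mathbf X(T;\mathbf q)=\mathbf X}(-1)^m e^{-i\pi\mu/2}\,\frac{\tilde g(\mathbf q)}{|\det\partial_{\mathbf q}\mathbf X|^{1/2}}\;e^{iS/h}, \tag{10}
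$$

where $m$ counts reflections and $\mu$ counts caustics in the box.

**Theorem 1.** For protocol (i) and every $\tilde g\in C_c^\infty(\mathcal G)$,

$$
\lim_{L\to\infty}\|\psi(\cdot,T)-\Psi[\tilde g]\|_2=\|g-\tilde g\|_2 . \tag{11}
$$

By Lemma 3, the right side can be made arbitrarily small. The cutoff only removes exceptional rays.

*Proof.* Let $\tilde f$ correspond to $\tilde g$ through Eq. (8), so that $\|f-\tilde f\|_2=\|g-\tilde g\|_2$. We construct $\chi$, starting from $\tilde f$ and ending at the wave (10), with $\mathcal D\to0$ and $\mathcal J\to0$. Lemma 2 then gives Eq. (11).

Both $\mathcal D$ and $\mathcal J$ are subadditive in $\chi$. By a finite partition of unity, we may assume that $\tilde g$ is supported in a small disk of $\mathcal G$. The events of its rays then lie in disjoint time windows, also after the $O(\varepsilon)$ delay.

*Step 1: acceleration, $0\le s\le s_0$.* Take $s_0$ fixed and large, beyond the caustic of Lemma 3. Taylor expansion gives

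$$
B=k^2\big[\alpha W+k^{-1}Q_1\big]+O(s^2),\qquad Q_1=-\alpha s\,\mathbf v\cdot\nabla W .
$$

Apply the fold theorem with $\delta=1/k$ and $Q_0=\alpha W$. The neglected remainder and the trap are $O(1)$ on the support of $\chi$. The step lasts a time $s_0/k$, so it contributes $O(1/k)$ to $\mathcal D$. Also $\|\chi\|_\infty\le Ck^{1/6}$.

*Step 2: free flight, $s_0\le s\le\ln k$.* Continue with the single wave $ae^{ikS}$ on the same rays, where $a$ solves the transport equation. Its residual is $\frac12(\Delta a)e^{ikS}$, plus the neglected potentials acting on it.

By Eq. (6), $a$ is $s^{-1}$ times a compactly supported function of $\mathbf r/s$ that is bounded in $C^2$. Hence $\|a\|_\infty\le C/s$ and $\|\Delta a\|_2\le C/s^2$. The neglected potentials are $O(s^p)$. The contribution to $\mathcal D$ is $O(k^{-1}\ln^{p+1}k)$.

The phase due to the motion of the obstacle converges to

$$
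-\int_0^\infty Q_1\,ds=-\mathbf v\cdot\int_0^\infty s\,\mathbf r''\,ds=-\mathbf v\cdot(\mathbf r_0+s_d\mathbf q).
$$

Together with the caustic factor $-i$ and the Jacobian $1/(\beta q^2)$, this yields the amplitude (8).

*Step 3: matching.* At $s=\ln k$ we change to the rays (9). For small $\tau$, Eq. (7) reads $\xi=q_x\tau\,G(|q_x|^{p-2}\tau^p)$, with $G$ analytic and $G(0)=1$. The same form holds for $\eta$.

In the variables $(\mathbf r,s)$, both ray families therefore agree with Eq. (6) up to $O(k^{-2}\ln^{p+1}k)$. This applies to positions, their $\mathbf q$-derivatives and actions. The phases differ by $k$ times this amount, so the jump of $\chi$ tends to zero in $L^2$.

Continue with the single wave up to a small fixed $\tau_0$. Here

$$
\mathbf X/\tau=\mathbf q+O(s^{-1}+\tau^p)
$$

in $C^3$ as a function of $\mathbf q$. The amplitude bounds of Step 2 thus persist, and the term $\Delta a$ contributes $O(k^{-1}\int_{\ln k}^\infty s^{-2}ds)$ to $\mathcal D$. The trap is now included exactly. On the support, $B\le Ae^{-c\ln^2k}$ is negligible.

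*Step 4: the box, $\tau_0\le\tau\le T$.* A regular ray does not return to the origin, because its two coordinates never vanish together. The support therefore stays at distance at least $cL$ from the obstacle, and $B$ remains negligible.

Outside the wall and caustic windows, use the single wave $ae^{iS/h}$ for $\psi$. By Lemma 3, $a$ is bounded in $C^2$, even when the rays cross an axis. The contribution to $\mathcal D$ is $O(h)$.

In a wall window, continue the incident and reflected ray families smoothly across the wall and subtract their waves. Their actions agree on the wall. Their amplitudes agree as well. Indeed, on either family, $|\det\partial_{\mathbf q}\mathbf X|$ times the normal speed equals the absolute Jacobian of the map from $\mathbf q$ to the time and place of impact. The difference thus satisfies the wall condition exactly, again with error $O(h)$. This produces the factor $(-1)^m$.

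In a caustic window the rays avoid the axes and the walls, so all data are smooth. Folds persist under the $O(\varepsilon)$ delay. The fold theorem with $\delta=h$ gives an error $O(h)$ and the factor $e^{-i\pi/2}$.

Throughout this step, $\|\chi\|_\infty\le CL^{-1}h^{-1/6}$ in the normalization of $\varphi$. We have reached Eq. (10) with $\mathcal D\to0$.

*Step 5: the interaction.* Insert the bounds on $\|\chi\|_\infty$ and Lemma 1 into Eq. (5). The following orders of magnitude are upper bounds.

| Interval | $\int\Vert\chi\Vert_\infty^{3/2}dt$ | $\int\Vert\varphi\Vert_8^4\,dt$ | Contribution to $\mathcal J$ |
|---|---|---|---|
| Step 1 | $k^{-3/4}$ | $k$ | $k^{-1/6}$ |
| Steps 2 and 3 | $k^{-1}$ | $k^{3/2}$ | $k^{-1/6}$ |
| Step 4 | $L^{-1/4}k^{-3/4}$ | $k^{3/2}$ | $L^{-1/6}$ |

Since $k\ge cL$, we get $\mathcal J=O(L^{-1/6})$. ∎

### B. Threshold and shape of the cross

Theorem 1 implies that $|\psi|^2$ and $|\Psi|^2$ are close in $L^1$, so it resolves individual fringes. We first average over them.

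Distinct rays through one point have distinct velocities, because the classical flow is invertible. Integration by parts then removes the cross terms of $|\Psi|^2$ against any smooth test function. Hence $|\psi(\cdot,T)|^2$ converges weakly to the image, under $\boldsymbol\Xi(T;\cdot)$, of the probability density

$$
w(\mathbf q)=\frac{|f(\mathbf r_0)|^2}{\beta q^2},\qquad q^2<2\alpha . \tag{12}
$$

The same argument applies to the *reflected wave*, by which we mean the terms of Eq. (10) with $m\ge1$.

**Theorem 2.** Consider protocol (i), with $f\ne0$ almost everywhere, in the limit $L\to\infty$.

(a) If $A\le U$, there is no reflected wave. If $A>U$ and $T>\tau_w(\alpha)$, it carries a strictly positive fraction of the atoms.

(b) The waves reflected by the walls $x=\pm L$ and $y=\pm L$ are confined, respectively, to

$$
|y|\le L\Big(\frac{\alpha-1}{\kappa}\Big)^{1/p}\qquad\text{and}\qquad |x|\le L(\alpha-\kappa)^{1/p}. \tag{13}
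$$

The second wave is absent if $\alpha\le\kappa$. There is thus a single stripe for $1<\alpha\le\kappa$, and a cross narrower than the box for $\kappa<\alpha<1+\kappa$.

(c) Let $\kappa=1$, $1<\alpha\le2$ and $T\ge\tau_w(1)$. Let $|f|$ be radial, with mass $M(r)$ inside radius $r$. The reflected fraction is

$$
\mathcal F=\frac4\pi\int_0^{\arccos\alpha^{-1/2}}M\Big(\sqrt{\beta^{-1}\ln(\alpha\cos^2\vartheta)}\Big)\,d\vartheta . \tag{14}
$$

*Proof.* Every ray has $e_x+e_y<\alpha$. Reflection at $X=\pm1$ requires $e_x>1$, and reflection at $Y=\pm1$ requires $e_y>\kappa$. If $T>\tau_w(\alpha)$, the rays with $e_x$ close to $\alpha$ have been reflected, and they have positive weight. This proves (a).

For (b), $e_x>1$ implies $\kappa|Y|^p\le e_y<\alpha-1$. The other arm is treated in the same way.

For (c), every ray able to reach a wall has done so by time $\tau_w(1)$. A ray emitted at angle $\vartheta$ to a wall normal reaches that wall exactly when $\alpha e^{-\beta r_0^2}\cos^2\vartheta>1$. For $\alpha\le2$ the four sets so defined are disjoint. Adding their weights gives Eq. (14). ∎

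For example, $\alpha=4/3$ and $|f|^2=(\beta/\pi)e^{-\beta r^2}$ give $\mathcal F=2/3-\sqrt3/\pi\approx0.115$, independently of $p$.

For a broad beam, $\beta\to0$ at fixed $f$, Eq. (14) tends to $(4/\pi)\arccos\alpha^{-1/2}$. This approaches one as $\alpha\uparrow2$. Almost the whole condensate can therefore be placed in the reflected wave.

### C. Interference fringes

Let $\kappa=1$, $1<\alpha\le2$ and $\tau_w(\alpha)<T<\tau_w(1)$, with $f$ continuous and positive. Define $e_*$ by $\tau_w(e_*)=T$.

Near a wall point $(1,Y)$ with $Y\ne0$ small, there are exactly two rays, one incident and one reflected. No ray has had time to cross the box after a reflection, since

$$
3\tau_w(2)\ge\tfrac32>\frac{\pi}{2\sqrt2}\ge\tau_w(1).
$$

Also, rays with $e_y<1$ have not yet turned in $y$, so $Y$ determines $q_y$ in the limit.

Put $a_j=|g(\mathbf q_j)|\,|\det\partial_{\mathbf q}\mathbf X|^{-1/2}$ and $\gamma_j=\arg g(\mathbf q_j)$ for these two rays. Theorem 1 gives, in $L^1$ on this neighborhood,

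$$
|\psi|^2=a_1^2+a_2^2-2a_1a_2\cos\Big(\frac{S_1-S_2}h+\gamma_1-\gamma_2\Big)+o(1). \tag{15}
$$

As $L\to\infty$ the two rays have the same $y$-velocity, so the fringes run parallel to the wall. At the wall $a_1=a_2$, and the normal velocities are $\pm\sqrt{2(e_*-1)}$. On approaching it, the contrast therefore tends to one and the spacing, in trap units, tends to

$$
\Delta x=\frac{\pi}{\sqrt{2U(e_*-1)}} . \tag{16}
$$

### D. Harmonic trap

Take $p=2$, $\kappa=1$ and $1<\alpha\le2$. Let $\theta=\sqrt2\,T$ be the phase of the trap oscillation, with $\pi/2\le\theta<\pi$. A coordinate that has not met a wall equals $\pm\sqrt{e_x}\sin\theta$ or $\pm\sqrt{e_y}\sin\theta$. Consequently:

- the unreflected atoms lie in the square $|x|,|y|\le L\sin\theta$;
- the reflected atoms lie in two arms of half-width $L\sqrt{\alpha-1}\,\sin\theta$.

The entire cloud thus contracts to a thin cross as the half period $\theta=\pi$ approaches.

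The arms keep their length. A ray reflected once at $X=1$ follows $X=\sqrt{e_x}\sin(2\theta_w-\theta)$, where $\sin\theta_w=e_x^{-1/2}$. As $\theta\to\pi$, this tends to $-2\sqrt{1-1/e_x}$. The rays with $1<e_x<4/3$ therefore cover the whole half-axis, and the cross spans the box when $\alpha\ge4/3$.

### E. Nonharmonic traps

For $p>2$ the cross persists, and the widths (13) are attained. Let $\lambda_x(X)\propto(e_x-|X|^p)_+^{-1/2}$ be the time-averaged classical density, normalized on $[-1,1]$. Define $\lambda_y$ likewise. As $T\to\infty$, after $L\to\infty$, the reflected density converges weakly to

$$
\rho_\times(X,Y)=\int_{e_x>1\ \text{or}\ e_y>\kappa}w(\mathbf q)\,\lambda_x(X)\,\lambda_y(Y)\,d^2q . \tag{17}
$$

To prove this, write a test function along an orbit in terms of the two angle variables, and approximate it by trigonometric polynomials. Each frequency has a nonzero derivative in its own velocity component, by Eq. (7) and the formula for $\tau_w$. The Riemann-Lebesgue lemma then removes every nonconstant Fourier term from the integral against $w$.

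If $\kappa|Y|^p<\alpha-1$, the energies with $e_x$ slightly above $1$ and $\kappa|Y|^p<e_y<\alpha-e_x$ contribute to Eq. (17) at every $X$. The other arm is similar. So, for $f\neq0$ almost everywhere, $\rho_\times$ is positive throughout the interior of the arms (13).

### F. Alternative initial conditions

**Theorem 3.** For protocol (ii), any $\alpha>0$ and any fixed $\delta>0$,

$$
\sup_{t\le t_*}\int_{|\mathbf r|\ge\delta L}|\varphi|^2\le L^{-p+o(1)} . \tag{18}
$$

*Proof.* Use as a trial state a fixed bump of radius one, centered at distance $\sqrt{\beta^{-1}\ln A}+2$ from the origin. On it $B\le1$, so $E(0)\le C(\ln A)^{p/2}$.

Treating $d^2\le2\beta^{-1}\ln A$ and its complement separately gives $|\nabla B|\le C\sqrt{\ln A}\,(B+1)$. By Eq. (2),

$$
E(t)+1\le(E(0)+1)\,e^{Ct\sqrt{\ln A}}=L^{o(1)} .
$$

Finally, $V\ge c\,\delta^pL^p$ on $|\mathbf r|\ge\delta L$, and $\int V\rho\le E$. ∎

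## IV. Discussion

### A. Work of Sakhel *et al.*

The restriction $p\lesssim2.2$ reported in Ref. [5] is not intrinsic to the trap. Raising $p$ at fixed $A$ and $L$ raises the wall potential $\sigma L^p$. Raising $A$ in proportion restores the cross for every $p\ge2$.

Two other observations of that paper have exact counterparts here. Theorem 2(b) accounts for the loss of the $y$-arm in an anisotropic trap. Theorems 2 and 3 together account for the dependence on the preparation.

The energy of the waves is the potential energy $AW(\mathbf r_0)$ acquired at switch-on. The velocity of the obstacle enters only through the phase in Eq. (8), and its acceleration drops out.

### B. Origin of the geometry

The emission from a radial state is isotropic, but the trap and the square box separate the motion into $x$ and $y$. An atom that reaches a wall has spent at least $U$ on one direction. It has less than $A-U$ left for the other, and so remains in a strip. In Ref. [2], by contrast, the trap is switched off, and this selection does not occur.

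### C. Limitations and future work

The results are asymptotic in $L$, at fixed interaction strength and obstacle speed. The simulations of Ref. [5] used $L=10$ and $A=30$, which is below our threshold. Our limit assigns zero weight to stripes in that regime, and we do not compute their finite-size amplitude.

For $p=2$ we stop before the first refocusing. In the isotropic trap, the returning atoms then meet the obstacle again. That second collision remains open, as do obstacle speeds comparable to $\sqrt A$.

## V. Conclusion

We have derived the self-interference pattern of a laser-excited BEC in a hard-wall power trap from the nonlinear Gross-Pitaevskii equation, in the large-box limit. For every $p\ge2$, an abruptly applied obstacle produces the wave (10), and reflection sets in at $A=\sigma L^p$. The arm widths, population and fringe spacing are given by Eqs. (13), (14) and (16). A gradual preparation produces no reflected wave on the same time scale.
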